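\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\epsilon{\varepsilon}
\def\to{\longrightarrow}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\frakm}{{\mathfrak m}}

\begin{document}

\title{Annihilators of Local Cohomology by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roberts, Singh, and Srinivas used the Albanese map to prove that, for a graded domain $R$ of characteristic zero, a degree zero element of $H^2_\frakm(R)$ is killed in finite extensions by elements of arbitrarily small degree. We give a short elementary proof. We first attach spaces of Laurent series to a \v Cech cocycle, and next obtain the annihilator by solving a linear system with more unknowns than equations. We then show that the same method handles elements of positive degree.
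\end{abstract}

\maketitle

\section{Almost vanishing for graded rings}

The search for annihilators of small order is motivated by two results. In prime characteristic, Hochster and Huneke \cite{HH} showed that local cohomology below the top index can be killed outright in integral extensions. In mixed characteristic and dimension three, Heitmann \cite{Heitmann} showed that it can be killed up to arbitrarily small powers of $p$. For normal rings containing $\QQ$, the trace map rules out a statement of the first kind, but leaves room for one of the second.

Throughout, $R$ denotes an $\NN$-graded domain of finite type over a field $R_0$ of characteristic zero. We put $d=\dim R$ and $X=\Proj R$, and write $\frakm$ for the homogeneous maximal ideal and $R^{+\GR}$ for the graded absolute integral closure. Roberts, Singh, and Srinivas asked the following.

\begin{question}[{\cite[Question~3.2]{RSS}}]\label{q:graded}
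If $i<d$, does each class in $H^i_\frakm(R)$ acquire annihilators of arbitrarily small positive degree when it is mapped to $H^i_\frakm(R^{+\GR})$?
\end{question}

Their main theorem \cite[Theorem~3.4]{RSS}, which is Theorem~\ref{thm:main} below, says that this holds for $[H^2_\frakm(R)]_0=H^1(X,\calO_X)$. Their proof transfers the class to the Albanese variety, uses the vanishing theorem and the behavior of line bundles under multiplication by $N$ there, and builds a second cover to compare polarizations. For $d=2$, Brenner and St\"abler \cite{BS} found a characteristic-free proof using vector bundles on curves. St\"abler \cite[\S\,2]{Staebler} explains an obstacle to carrying that approach into higher dimension, where we know of no earlier proof other than the original one.

The proof given here occupies Sections~2 and~3. It uses neither abelian varieties nor positivity of vector bundles, and it needs no reduction to normal or standard graded rings. Section~4 is a supplement which extends the theorem to all of $H^2_\frakm(R)$ when $d\ge3$.

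Several of the ideas have precedents. The variable $t$ below is a coordinate on the torsor defined by the cohomology class; such torsors were used to study tight closure by Brenner \cite{Brenner}, and curves in their compactifications are central to \cite{BS}. Adjoining a root of a polynomial in order to trivialize a cocycle is the method of \cite{HH} and \cite{HL}, where the Frobenius map supplies a monic polynomial. Our polynomial is not monic, and we compensate with a Pad\'e approximation, found by the counting argument familiar from the work of Thue and Siegel.

We use the following textbook facts.
\begin{enumerate}
\item The spaces $\Gamma_n=H^0(X,\calO_X(n))$ are finite-dimensional over $R_0$. For $n\gg0$ one has $\Gamma_n=R_n$ and $H^1(X,\calO_X(n))=0$. These theorems of Serre hold whether or not the grading is standard, since the modules $H^i_\frakm(R)$ are Artinian; see \cite[\S\S\,3.5, 3.6]{BH}.
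\item The integral closure of a subring $B$ in a field is the intersection of the valuation rings of that field which contain $B$. A normal Noetherian domain is the intersection of its localizations at primes of height one \cite[Theorems~10.4, 11.5]{Matsumura}.
\item The integral closure of $R$ in a finite extension of its fraction field is a finite $R$-module \cite[Corollary~13.13]{Eisenbud}. The integral closure of a graded ring in a graded extension ring is graded \cite[Theorem~2.3.2]{HS}.
\end{enumerate}

\section{Laurent series attached to a cocycle}

Assume that $d\ge2$, and fix a homogeneous system of parameters $x_1,\dots,x_d$. We compute cohomology using the cover of $X$ by the sets $D_+(x_i)$. Thus $\Gamma_n=\bigcap_i[R_{x_i}]_n$, and a class $\eta\in H^1(X,\calO_X)$ is given by elements
\[
\eta_{ij}\in[R_{x_ix_j}]_0\qquad\text{with}\qquad\eta_{ij}+\eta_{jl}=\eta_{il}\quad\text{for all }i,j,l\,.
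\]
Let $t$ be an indeterminate over the fraction field $L$ of $R$, and set $t_i=t+\eta_{1i}$. Then $t_1=t$ and $t_j-t_i=\eta_{ij}$.

A Laurent series $f\in L((t^{-1}))$ can be expanded in descending powers of any one of the $t_i$. The expansions are related by
\begin{equation}\label{eq:binomial}
t_j^m=\sum_{\nu\ge0}\binom{m}{\nu}\eta_{ij}^\nu\,t_i^{m-\nu}\qquad\text{for }m\in\ZZ\,.
\end{equation}
Let $\deg_tf$ be the largest exponent occurring in $f$, with $\deg_t0=-\infty$, and let $f_+$ be the sum of the terms with nonnegative exponent. By \eqref{eq:binomial}, the number $\deg_tf$, the leading coefficient of $f$, and the polynomial $f_+$ are the same whichever $t_i$ is used.

\begin{definition}\label{def:A}
Let $A_n$ be the $R_0$-vector space of those $f\in L((t^{-1}))$ such that, for every $i$, all coefficients of the expansion of $f$ in $t_i$ belong to $[R_{x_i}]_n$.
\end{definition}

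Clearly $R_n\subseteq A_n$ and $A_nA_{n'}\subseteq A_{n+n'}$, and $f\in A_n$ implies $f_+\in A_n$. The leading coefficient of an element of $A_n$ lies in every $[R_{x_i}]_n$, and hence in $\Gamma_n$.

\begin{example}
Let $R=\QQ[x,y,z]/(x^3+y^3+z^3)$, with parameters $x,y$ and $\eta_{12}=z^2/xy$. The expansion of $xt^2$ in $t_2$ has constant term
\[
\frac{z^4}{xy^2}=-\frac{x^2z}{y^2}-\frac{yz}{x}\,.
\]
This is a sum of an element of $R_y$ and an element of $R_x$. Moving the latter to the other side, we obtain an element of $A_1$, namely
\[
xt_1^2+\frac{yz}{x}=xt_2^2-\frac{2z^2}{y}\,t_2-\frac{x^2z}{y^2}\,.
\]
\end{example}

Corrections of this kind can always be made in a degree $k$ where $H^1$ vanishes. The essential point is that a single $k$ serves for all exponents.

\begin{proposition}\label{prop:lift}
Suppose that $H^1(X,\calO_X(k))=0$. For each $a\in\Gamma_k$ and each $m\in\ZZ$, the space $A_k$ contains a series of the form $at^m+(\text{lower terms})$.
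\end{proposition}

\begin{proof}
Suppose we have Laurent polynomials $f_i$ in $t_i$, with coefficients in $[R_{x_i}]_k$, such that $\deg_t(f_j-f_i)\le l$ for all $i,j$. To begin with, this holds for $f_i=at_i^m$ and $l=m-1$.

The coefficient $c_{ij}$ of $t^l$ in $f_j-f_i$ is also the coefficient of $t_i^l$, so it lies in $[R_{x_ix_j}]_k$ by \eqref{eq:binomial}. The $c_{ij}$ form a cocycle, and therefore $c_{ij}=b_j-b_i$ with $b_i\in[R_{x_i}]_k$. Replacing each $f_i$ by $f_i-b_it_i^l$ lowers $l$ by one. As the step is repeated, the $f_i$ converge to a common limit, which is the required series.
\end{proof}

We also need a version of the classical fact that $B[\tau]\cap B[\tau^{-1}]$ is integral over $B$.

\begin{proposition}\label{prop:integral}
Let $B$ be a subring of a field, and let $r\ge0$ be an integer. Suppose that $F,G\in B[t]$ and $h\in B((t^{-1}))$ satisfy $\deg_t(Fh-G)<-r$. If $\tau$ is a root of $F$ in the field, then $G(\tau)$ and $\tau^rG(\tau)$ are integral over $B$.
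\end{proposition}

\begin{proof}
Discarding the terms of $h$ with sufficiently negative exponent preserves the hypothesis, so we may assume that $h$ is a Laurent polynomial. Then $P=G-Fh$ lies in $t^{-r}B[t^{-1}]$. Consider a valuation ring containing $B$. If it contains $\tau$, then it contains both of our elements, since $G\in B[t]$. If not, then it contains $\tau^{-1}$, and again it contains both, since $G(\tau)=P(\tau)$.
\end{proof}

\section{Annihilators using Pad\'e approximation}

Any value $\tau$ of $t$ gives values $\tau_i$ of the $t_i$ with $\eta_{ij}=\tau_j-\tau_i$, so an element that clears the denominators of the $\tau_i$ annihilates $\eta$. We shall use Proposition~\ref{prop:integral} to clear the denominators of the powers $\tau_i^r$ by an element whose degree does not depend on $r$, and then take its $r$-th root.

\begin{theorem}[Roberts--Singh--Srinivas]\label{thm:main}
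Let $X=\Proj R$, where $R$ is an $\NN$-graded domain of finite type over a field $R_0$ of characteristic zero. Given $\eta\in H^1(X,\calO_X)$ and $\epsilon>0$, there are a finite extension $R\subseteq S$ of $\QQ$-graded domains and a nonzero homogeneous $s\in S$ with $\deg s<\epsilon$ such that $s$ kills the image of $\eta$ in $H^1(Y,\calO_Y)$, where $Y=\Proj S$.
\end{theorem}

\begin{proof}
If $d\le1$ then $\eta=0$, so assume $d\ge2$ and use the notation of Section~2. Fix $k>0$ such that $H^1(X,\calO_X(k))=0$ and $R_k$ contains an element $a\neq0$. Choose integers
\[
r>2k/\epsilon\qquad\text{and}\qquad N>r\dim\Gamma_{2k}\,.
\]
By Proposition~\ref{prop:lift}, for each $m\in\ZZ$ there is a series $g_m\in A_k$ with $\deg_tg_m=m$.

\emph{The polynomial $F$.} Put $F=(g_N)_++\lambda a\in A_k$, where $\lambda\in R_0$ is chosen so that $F$ has $N$ distinct roots. This is possible because $dF/dt$ is nonzero and independent of $\lambda$, and each of its roots excludes at most one value of $\lambda$.

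\emph{The polynomial $G$.} Let $V$ be the $N$-dimensional $R_0$-span of $g_{-1},\dots,g_{-N}$, and set
\[
V_\nu=\big\{h\in V\ :\ \deg_t\big(Fh-(Fh)_+\big)<-\nu\big\}\,,
\]
so that $V_0=V$. Since $Fh-(Fh)_+\in A_{2k}$, taking its coefficient of $t^{-\nu}$ defines a linear map $V_{\nu-1}\to\Gamma_{2k}$, and the kernel is $V_\nu$. Hence
\[
\dim V_r\ge N-r\dim\Gamma_{2k}>0\,.
\]
Take a nonzero $h\in V_r$, and put $G=(Fh)_+\in A_{2k}$. As $-N\le\deg_th\le-1$, the polynomial $G$ is nonzero and $\deg_tG<N$. Thus $F$ has a root $\tau$ with $G(\tau)\neq0$.

\emph{The ring $S$.} We have $R\subseteq K[u]$ and $L=K(u)$, where $K$ is the field of homogeneous fractions of degree zero, and $u$ is a homogeneous fraction of least positive degree. Since $F/a$ and $G/a^2$ lie in $K[t]$, the root $\tau$ is algebraic over $K$, and $G(\tau)=cu^n$ with $c\in K(\tau)$ and $\deg u^n=2k$. Let $K'=K(\tau,c^{1/r})$, and grade the polynomial ring $K'[u^{1/r}]$ so that $K'$ has degree zero and $u$ keeps its degree. Let $S$ be the integral closure of $R$ in this ring, or equivalently in its fraction field. Then $S$ is a normal $\QQ$-graded domain, finite over $R$. The element
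\[
s=c^{1/r}u^{n/r}
\]
is nonzero and homogeneous of degree $2k/r<\epsilon$, and $s^r=G(\tau)$.

\emph{Conclusion.} Set $\tau_i=\tau+\eta_{1i}$. Proposition~\ref{prop:integral}, applied with $B=R_{x_i}$ and the variable $t_i$, shows that $s^r$ and $(s\tau_i)^r$ are integral over $R_{x_i}$. Therefore
\[
s\in S_{x_i}\qquad\text{and}\qquad s\tau_i\in S_{x_i}\qquad\text{for all }i\,.
\]
Since $d\ge2$, no height one prime of $S$ contains all the $x_i$, so $s\in S$. Finally,
\[
s\eta_{ij}=s\tau_j-s\tau_i
\]
exhibits $s\eta$ as a coboundary on $Y$.
\end{proof}

\section{Classes of nonzero degree}

For $d=2$, classes of positive degree are treated in \cite[Corollary~3.5]{RSS} by writing them in terms of classes of degree zero. In higher dimension, the corresponding statement for ample line bundles is suspected, but left open, in \cite[Remark~3.7]{Staebler}. The argument above proves it once the dimension count is adjusted.

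\begin{theorem}\label{thm:positive}
Let $\eta\in[H^2_\frakm(R)]_e=H^1(X,\calO_X(e))$ with $e>0$, and let $\epsilon>0$. There is a finite extension $R\subseteq S$ of $\QQ$-graded domains in which a nonzero homogeneous element of degree less than $\epsilon$ kills the image of $\eta$ in $H^2_\frakm(S)$.
\end{theorem}

\begin{proof}
We may assume that $\eta\neq0$. Then $d\ge2$, and some $\eta_{ij}$ is a nonzero fraction of degree $e$. With $K$ and $u$ as above, it follows that some power $v$ of $u$ has degree $e$, and that $R_{je}\neq0$ for large $j$. Fix $p\ge1$ such that $R_{je}\neq0$ and $H^1(X,\calO_X(je))=0$ for all $j\ge p$, and put $\gamma(j)=\dim\Gamma_{je}$.

Define $t_i$ as before, and modify Definition~\ref{def:A} by requiring the coefficient of $t_i^m$ to lie in $[R_{x_i}]_{n-me}$. Products and polynomial parts behave as before. If $f\in A_n$ and $\deg_tf=m$, then the leading coefficient of $f$ lies in $\Gamma_{n-me}$. When the proof of Proposition~\ref{prop:lift} is carried out for $A_n$, the cocycle at stage $l<m$ has degree $n-le$. That proof therefore gives:
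\begin{itemize}
\item[$(*)$] if $j\ge p$, $a\in\Gamma_{je}$, and $m\in\ZZ$, then $A_{(j+m)e}$ contains a series of the form $at^m+(\text{lower terms})$.
\end{itemize}

Fix an integer $q>e/\epsilon$, let $N$ be large, and put $r=qN$. By $(*)$ there is a polynomial $F\in A_{(N+p)e}$ with $\deg_tF=N$. After adding a suitable element of $R_{(N+p)e}$, we may assume that it has $N$ distinct roots.

For each $\nu=1,\dots,N+r$, use $(*)$ with $m=-\nu$ to lift a basis of $\Gamma_{(p+\nu)e}$ to $A_{pe}$. The lifts are linearly independent, and each nonzero $h$ in their span $V$ satisfies $-N-r\le\deg_th\le-1$. Define $V_\nu$ as before; it is now the kernel of a linear map $V_{\nu-1}\to\Gamma_{(N+2p+\nu)e}$. Consequently
\begin{align*}
\dim V_r&\ge\sum_{\nu=1}^{N+r}\gamma(p+\nu)-\sum_{\nu=1}^{r}\gamma(N+2p+\nu)\\
&=\sum_{j=p+1}^{N+2p}\gamma(j)-\sum_{j=p+1}^{2p}\gamma(N+r+j)\,.
\end{align*}
In the last line, the first sum is at least a positive constant times $N^d$, as one sees by counting monomials in $x_1^e,\dots,x_d^e$. The second has $p$ terms, each of which is $O(N^{d-1})$ because $\Gamma_n=R_n$ for large $n$. So for large $N$ there is a nonzero $h\in V_r$.

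Put $G=(Fh)_+$. Since $-r\le\deg_t(Fh)<N$ and $\deg_t(Fh-G)<-r$, we have $G\neq0$ and $\deg_tG<N$. Choose a root $\tau$ of $F$ with $G(\tau)\neq0$. Now
\[
F\in v^{N+p}K[t/v]\qquad\text{and}\qquad G\in v^{N+2p}K[t/v]\,,
\]
so $\tau/v$ is algebraic over $K$, and $G(\tau)=cv^{N+2p}$ with $c\in K(\tau/v)$. The last two steps of the proof of Theorem~\ref{thm:main} apply with $K'=K(\tau/v,c^{1/r})$. They show that $\eta$ is killed by $s=G(\tau)^{1/r}$, whose degree $(N+2p)e/(qN)$ is less than $\epsilon$ for large $N$.
\end{proof}

Negative degrees are covered by Mumford's vanishing theorem \cite[Theorem~2]{Mumford}: if $\calL$ is an ample line bundle on a normal projective variety $Z$ of dimension at least two, over an algebraically closed field of characteristic zero, then $H^1(Z,\calL^{-1})=0$.

\begin{corollary}
Question~\ref{q:graded} has an affirmative answer for $i\le2$. In particular, it has an affirmative answer for all rings of dimension three.
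\end{corollary}

\begin{proof}
Adjoin to $R$ a root of degree one of each parameter $x_j$, and normalize. We may replace $R$ by the resulting $\NN$-graded domain. Then $H^i_\frakm(R)=0$ for $i<\min\{2,d\}$, which leaves the case $i=2$ and $d\ge3$.

The sheaf $\calO_X(1)$ is now an ample line bundle with powers $\calO_X(e)$. Over the algebraic closure of $R_0$, the scheme $X$ becomes a disjoint union of normal varieties of dimension $d-1\ge2$. By Mumford's theorem, $H^2_\frakm(R)$ vanishes in negative degrees. Given a class in $H^2_\frakm(R)$, apply Theorems~\ref{thm:main} and~\ref{thm:positive} to its finitely many homogeneous components, and multiply the resulting annihilators in $R^{+\GR}$.
\end{proof}

Our argument is specific to $1$-cocycles, so it does not address Question~\ref{q:graded} for $i\ge3$. It also depends on the finite dimension of the spaces $\Gamma_n$, and so does not settle the following case of \cite[Question~1.5]{RSS}.

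\begin{question}
Let $(T,\mathfrak n)$ be a complete local domain of dimension at least three containing $\QQ$, with absolute integral closure $T^+$. Can a similar count produce elements of arbitrarily small order that kill a given class in the image of $H^2_{\mathfrak n}(T)\to H^2_{\mathfrak n}(T^+)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Brenner} H.~Brenner, \emph{Tight closure and projective bundles}, J. Algebra \textbf{265} (2003), 45--78.

\bibitem{BS} H.~Brenner and A.~St\"abler, \emph{Dagger closure and solid closure in graded dimension two}, arXiv:1104.3748.

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{Heitmann} R.~C.~Heitmann, \emph{The direct summand conjecture in dimension three}, Ann. of Math. (2) \textbf{156} (2002), 695--712.

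\bibitem{HH} M.~Hochster and C.~Huneke, \emph{Infinite integral extensions and big Cohen-Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem{HL} C.~Huneke and G.~Lyubeznik, \emph{Absolute integral closure in positive characteristic}, Adv. Math. \textbf{210} (2007), 498--504.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mumford} D.~Mumford, \emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

\bibitem{RSS} P.~Roberts, A.~K.~Singh, and V.~Srinivas, \emph{Annihilators of local cohomology in characteristic zero}, Illinois J. Math. \textbf{51} (2007), 237--254; arXiv:math/0611169.

\bibitem{Staebler} A.~St\"abler, \emph{An inclusion result for dagger closure in certain section rings of abelian varieties}, arXiv:1104.5365.

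\end{thebibliography}

\end{document}
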